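\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof of the $\frac54$ Bound for\\
Gromov-Hausdorff Distance on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majhi, Vitter, and Wenk proved that compact sets $X,Y\subset\R^1$ satisfy
$d_{H,iso}(X,Y)\leq\frac54 d_{GH}(X,Y)$, where $d_{GH}$ is the Gromov-Hausdorff
distance and $d_{H,iso}$ is the Hausdorff distance minimized over Euclidean
isometries. Their proof is a long analysis of the ways in which the edges of a
correspondence can cross. We give an elementary proof of about two pages. Once
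a correspondence of distortion $D$ is suitably centered, translating by
$\frac D8$ in one of the two directions always brings the sets within Hausdorff
distance $\frac{5D}8$. We also verify that the constant $\frac54$ is attained.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is concerned with two ways of comparing subsets of the real line. One
can move the sets rigidly inside the line until they are as close as possible,
or one can do so inside an arbitrary metric space. The first distance,
$d_{H,iso}$, is easy to compute. The second, the Gromov-Hausdorff distance
$d_{GH}$, is a standard tool in metric geometry and shape comparison
\cite{gromov,bbi}, but its definition suggests no efficient algorithm. Majhi,
Vitter, and Wenk \cite{mvw} discovered that the two differ by a factor of at
most $\frac54$. Our purpose is to give a simple proof of their theorem.

\paragraph{Background and Related Work}
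All sets below are non-empty. We first recall the two distances.

\begin{definition}[Hausdorff Distance under Isometry]
For compact $X,Y\subset\R^d$, the \emph{Hausdorff distance} $d_H(X,Y)$ is the
least $r$ such that each point of either set is within $r$ of some point of the
other. We put
\[
d_{H,iso}(X,Y)=\inf_T d_H(X,T(Y)),
\]
where $T$ ranges over the isometries of $\R^d$.
\end{definition}

\begin{definition}[Correspondence and Distortion]
A \emph{correspondence} between $X$ and $Y$ is a set $\C\subseteq X\times Y$
that projects onto both factors. Its elements are called \emph{edges}, and its
\emph{distortion} is
\[
\Dist(\C)=\sup_{(x,y),(x',y')\in\C}\bigl||x-x'|-|y-y'|\bigr|.
\]
\end{definition}

The \emph{Gromov-Hausdorff distance} is the infimum of the Hausdorff distances
between isometric copies of $X$ and $Y$ in a common metric space. In particular,
$d_{GH}\leq d_{H,iso}$. We work with the standard formula
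\cite[Theorem~7.3.25]{bbi}
\begin{equation}\label{eqn:gh}
d_{GH}(X,Y)=\frac12\inf_{\C}\Dist(\C),
\end{equation}
where the infimum is over all correspondences between $X$ and $Y$.

For $d\geq2$, the ratio $d_{H,iso}/d_{GH}$ is unbounded; see M\'emoli
\cite{memoli}, who builds on Alestalo, Trotsenko, and V\"ais\"al\"a \cite{atv}.
The recent constant-factor approximation of $d_{GH}$ in the plane by Majhi
\cite{majhi} therefore takes a different route. For $d=1$, Hall and
Papadimitriou \cite{hp} approximate the least additive distortion of a bijection
within a factor of $2$. The authors of \cite{mvw} treat arbitrary
correspondences. Their bound, combined with Rote's algorithm \cite{rote},
approximates $d_{GH}$ within a factor of $\frac54$ in $O(n\log n)$ time for
subsets of $\R^1$ with at most $n$ points.

The proof in \cite{mvw} is the only earlier one we know of. It fixes two edges
that attain the distortion, and separates correspondences with no double
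crossings, with wide crossings, and with only non-wide double crossings. These
three types are split into seven cases. The cases call for their own choices of
translation, which are checked interval by interval with the help of nine
further lemmas in an appendix.

\paragraph{Our Contribution}
We reprove the bound of \cite{mvw} for all compact subsets of $\R^1$
(Theorem~\ref{thm:gh}), using no outside result except \eqref{eqn:gh}. The main
change is to use as reference the two edges on which $x-y$ is largest and
smallest, after reflecting $Y$ so that $x-y$ varies no more than $x+y$. There is
then no need to classify crossings, and only two translations have to be
considered (Theorem~\ref{thm:shift}).

The argument also accounts for the constant. Scale the distortion to $2$. After
centering, every point is within $1$ of the other set, apart from some
\emph{exposed} points. These all lie within $\frac32$ of a single point of the
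other set, and on the same side of it. A translation by $\frac14$ balances $1$
against $\frac32$.

We borrow three ideas from \cite{mvw}, though none of its results. The first is
to align the midpoints of two reference edges. The second is that uncovered
points cannot have edges pointing in both directions; a version of this appears
in the appendix of \cite{mvw}. The third is the example for tightness
(Theorem~\ref{thm:lb}), which is modeled on the finite examples given there,
with intervals in place of clusters of points.

\section{Correspondences in $\R^1$}\label{sec:cor}
In this section, we rewrite the distortion in convenient coordinates and put a
correspondence in the position used in Section~\ref{sec:1d}.

\subsection{Difference and Sum Coordinates}
We apply the familiar rotation of the plane by $45^\circ$, up to scale. For an
edge $(x,y)$, we always write
\[
u=x-y,\qquad v=x+y,
\]
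and we write $u',v'$ for the same quantities of an edge $(x',y')$.

\begin{lemma}[Two Edges]\label{lem:uv}
A correspondence between subsets of $\R^1$ has distortion at most $2$ if and
only if every two edges satisfy $|u-u'|\leq2$ or $|v-v'|\leq2$.
\end{lemma}
\begin{proof}
Apply the identity
$\bigl||\alpha|-|\beta|\bigr|=\min\{|\alpha-\beta|,|\alpha+\beta|\}$ to
$\alpha=x-x'$ and $\beta=y-y'$.
\end{proof}

\subsection{Centered Configuration}
\begin{definition}[Centered Correspondence]\label{def:centered}
A compact correspondence $\C$ is \emph{centered} if there are real numbers
$p\geq q$ such that, with $m=p+q$,
\begin{enumerate}
\item[i)] $(p,-q)$ and $(-p,q)$ are edges,
\item[ii)] every edge has $|u|\leq m$, and
\item[iii)] $\max_\C v-\min_\C v\geq 2m$.
\end{enumerate}
\end{definition}

\begin{lemma}[Centering]\label{lem:center}
Every compact correspondence between $X,Y\subset\R^1$ can be centered by
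applying isometries to $X$ and $Y$ and possibly exchanging the two sets.
\end{lemma}
\begin{proof}
Replacing $Y$ by $-Y$ exchanges $u$ and $v$, so we may assume that
$\max v-\min v\geq\max u-\min u$. Let $(x_1,y_1)$ maximize $u$, and let
$(x_2,y_2)$ minimize it. Translate $X$ and $Y$ separately so that
$x_1+x_2=y_1+y_2=0$. The two edges now have the form $(p,-q)$ and $(-p,q)$, and
i)--iii) hold. If $p<q$, exchange $X$ and $Y$, which exchanges $p$ and $q$.
\end{proof}

These operations change neither $\Dist(\C)$ nor $d_{H,iso}(X,Y)$. Note also that
negating both sets, $(x,y)\mapsto(-x,-y)$, keeps a correspondence centered with
the same $p$ and $q$. We call this the \emph{mirror symmetry}.

\section{Bounding $d_{H,iso}$ by $d_{GH}$ in $\R^1$}\label{sec:1d}
We now state the main theorem and reduce it to the centered configuration.

\begin{theorem}[Majhi, Vitter, and Wenk]\label{thm:gh}
All compact $X,Y\subset\R^1$ satisfy
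\[
d_{H,iso}(X,Y)\leq\frac54\,d_{GH}(X,Y).
\]
\end{theorem}
\begin{proof}
Let $D>2d_{GH}(X,Y)$. By \eqref{eqn:gh}, some correspondence $\C$ has distortion
at most $D$. Its closure has the same distortion, so we may take $\C$ compact.
It suffices to show that $d_{H,iso}(X,Y)\leq\frac{5D}8$. By scaling we may
assume that $D=2$, and by Lemma~\ref{lem:center} that $\C$ is centered.
Theorem~\ref{thm:shift} below then gives $d_{H,iso}(X,Y)\leq\frac54$.
\end{proof}

\subsection{Long Edges and the Anchor}
Throughout this subsection, $\C$ is centered, $\Dist(\C)\leq2$, and $m>1$. Put
$s=p-q$, so that
\[
2p=m+s,\qquad 2q=m-s.
\]
The edges $(p,-q)$ and $(-p,q)$ have $(u,v)=(m,s)$ and $(u,v)=(-m,-s)$. Since
$2m>2$, Lemma~\ref{lem:uv} gives $0\leq s\leq1$. In particular, $p\geq q>0$.
Comparing an arbitrary edge with these two, the same lemma gives
\begin{align}
u>2-m\quad&\Longrightarrow\quad|v+s|\leq2,\label{eqn:plus}\\
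u<m-2\quad&\Longrightarrow\quad|v-s|\leq2.\label{eqn:minus}
\end{align}

Call an edge \emph{long} if $|u|>1$. Our first lemma locates the long edges.

\begin{lemma}[Long Edges]\label{lem:long}
Every long edge $(x,y)$ has $|x|\leq q+1$ and $|y|\leq p+1$. If $u>1$, then also
$y<\frac{1-s}2$.
\end{lemma}
\begin{proof}
By the mirror symmetry, we may assume that $1<u\leq m$. Then $u>2-m$, so
$-2-s\leq v\leq2-s$ by \eqref{eqn:plus}. As $2x=v+u$ and $2y=v-u$, we get
\[
-1-s<2x\leq 2q+2,\qquad -2p-2\leq2y<1-s.
\]
The claims follow because $0\leq s\leq1$ and $p,q>0$.
\end{proof}

The second lemma provides the point of $X$ that will cover all exposed points.
It is the only place where we use condition iii), that is, the choice of
reflection.

\begin{lemma}[Anchor]\label{lem:anchor}
We have $q\leq1$, and there is a point $a\in X$ with
$-1-\frac s2\leq a\leq1-q$.
\end{lemma}
\begin{proof}
If $m\leq2$, then $q\leq\frac m2\leq1$, and we take $a=-p=-\frac{m+s}2$.

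Let $m>2$. Every edge satisfies the hypothesis of \eqref{eqn:plus} or of
\eqref{eqn:minus}, and hence has $|v|\leq2+s$. Consider an edge $(a,b)$ that
minimizes $v$. By iii), this edge has
\[
-2-s\leq v\leq2+s-2m.
\]
Comparing the two ends gives $2q=m-s\leq2$. Moreover, $v<s-2$, so
\eqref{eqn:minus} forces $u\geq m-2$. Adding $0<u\leq m$ to the display yields
$-2-s<2a\leq2+s-m=2-2q$.
\end{proof}

\subsection{Choosing the Translation}
\begin{theorem}[Two Translations]\label{thm:shift}
Let $\C$ be a centered correspondence between compact $X,Y\subset\R^1$ with
$\Dist(\C)\leq2$. Then $d_H(X,Y+\Delta)\leq\frac54$ for at least one
$\Delta\in\left\{-\frac14,\frac14\right\}$.
\end{theorem}
\begin{proof}
If $m\leq1$, then $d_H(X,Y)\leq1$ by ii), and both translations work. We
therefore assume that $m>1$.

\emph{Every $x\in X$ is within $1$ of $Y$.} Take an edge $(x,y)$. If it is not
long, there is nothing to prove. Otherwise $|x|\leq q+1$ by
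Lemma~\ref{lem:long}. Since $q\leq1$ by Lemma~\ref{lem:anchor}, the point $x$ is
within $1$ of one of the points $\pm q\in Y$.

Call $y\in Y$ \emph{exposed} if its distance to $X$ exceeds $1$. Every edge at
an exposed point $y$ is long, so $|y|\leq p+1$ by Lemma~\ref{lem:long}. As
$\pm p\in X$ and $p=q+s\leq2$, it follows that
\begin{equation}\label{eqn:exposed}
|y|<p-1\leq1.
\end{equation}

\emph{All edges at exposed points have the same sign of $u$.} Suppose that
$(x,y)$ and $(x',y')$ are such edges, with $x>y$ and $x'<y'$. By
\eqref{eqn:exposed}, the intervals $[y-1,y+1]$ and $[y'-1,y'+1]$ overlap. Their
union is an interval of length $|y-y'|+2$ that misses $X$, so $x$ lies to its
right and $x'$ to its left. Thus $x-x'>|y-y'|+2$, contrary to $\Dist(\C)\leq2$.

By the mirror symmetry, which only changes the sign of $\Delta$, we may now
assume that all edges at exposed points have $u>1$. By \eqref{eqn:exposed} and
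Lemma~\ref{lem:long}, every exposed $y$ then satisfies $1-p<y<\frac{1-s}2$.
Subtracting the bounds on the point $a\in X$ of Lemma~\ref{lem:anchor}, we obtain
\[
-1\leq-s<y-a<\frac32.
\]

Take $\Delta=-\frac14$. For exposed $y$, the last display gives
$|(y+\Delta)-a|<\frac54$. Every other point of $X$ or $Y$ was within $1$ of the
opposite set before the translation, and so is within $\frac54$ of it afterwards.
\end{proof}

This completes the proof of Theorem~\ref{thm:gh}.

\subsection{Tightness}
Finally, we recover the tightness theorem of \cite{mvw}, now including the
endpoint $\varepsilon=0$.

\begin{theorem}[Tightness]\label{thm:lb}
Given $\delta>0$ and $0\leq\varepsilon\leq\frac14$, there are compact
$X,Y\subset\R^1$ such that $d_{GH}(X,Y)=\delta$ and
$d_{H,iso}(X,Y)=\left(\frac54-\varepsilon\right)\delta$.
\end{theorem}
\begin{proof}
By scaling, it is enough to realize every ratio $d_{H,iso}/d_{GH}$ in
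$\left[1,\frac54\right]$. Consider the sets and the correspondence of
Figure~\ref{fig:lb}:
\begin{gather*}
X=\left\{-5,-\tfrac32\right\}\cup\left[1,\tfrac32\right],\qquad
Y=\left\{-5,\tfrac12\right\}\cup\left[-\tfrac12,0\right],\\
\C=\left\{(-5,-5),\left(-\tfrac32,\tfrac12\right)\right\}\cup
\left\{(1+\tau,-\tau)\mid0\leq\tau\leq\tfrac12\right\}.
\end{gather*}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.4cm,font=\small]
\draw[gray] (-5.4,1)--(2,1) node[right,black]{$X$};
\draw[gray] (-5.4,0)--(2,0) node[right,black]{$Y$};
\draw[red] (-5,1)--(-5,0) (-1.5,1)--(0.5,0);
\foreach \t in {0,0.125,0.25,0.375,0.5} \draw[red] (1+\t,1)--(-\t,0);
\draw[line width=2.5pt] (1,1)--(1.5,1) (-0.5,0)--(0,0);
\fill (-5,1) circle (2pt) (-1.5,1) circle (2pt)
      (-5,0) circle (2pt) (0.5,0) circle (2pt);
\node[above] at (-5,1) {$-5$};
\node[above] at (-1.5,1) {$-\frac32$};
\node[above] at (1,1) {$1$};
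\node[above] at (1.5,1) {$\frac32$};
\node[below] at (-5,0) {$-5$};
\node[below] at (-0.5,0) {$-\frac12$};
\node[below] at (0,0) {$0$};
\node[below] at (0.5,0) {$\frac12$};
\end{tikzpicture}
\caption{The tight example. It is centered, with $p=\frac32$ and $q=\frac12$.
The exposed points form the interval $\left(-\frac12,0\right)$, and the anchor
is $a=-\frac32$.}
\label{fig:lb}
\end{figure}

All edges have $|u|\leq2$. The edge $(-5,-5)$ has $u=0$, and all the others have
$v=\pm1$. Hence $\Dist(\C)\leq2$ by Lemma~\ref{lem:uv}, and $d_{GH}(X,Y)\leq1$.

Every isometric image of $Y$ in $\R^1$ has the form $Y+\Delta$ or $-Y+\Delta$.
For each of them, Table~\ref{tab:lb} names a point of one set at distance at
least $\frac54$ from the other set. So $d_{H,iso}(X,Y)\geq\frac54$, and
Theorem~\ref{thm:gh} forces $d_{GH}(X,Y)=1$ and $d_{H,iso}(X,Y)=\frac54$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
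\begin{tabular}{|c|c|c|c|}
\hline
$T(Y)$ & $\Delta$ & Point & The other set misses\\
\hline
$Y+\Delta$ & $\left(-\infty,-\frac14\right]$ & $\frac32\in X$
  & $\left(\frac14,\infty\right)$\\
$Y+\Delta$ & $\left[-\frac14,\frac14\right]$ & $-\frac14\in T(Y)$
  & $\left(-\frac32,1\right)$\\
$Y+\Delta$ & $\left[\frac14,\frac54\right]$ & $-\frac32\in X$
  & $\left(-\frac{15}4,-\frac14\right)$\\
$Y+\Delta$ & $\left[\frac54,\infty\right)$ & $-5\in X$
  & $\left(-\infty,-\frac{15}4\right)$\\
\hline
$-Y+\Delta$ & $\left(-\infty,-\frac{19}4\right]$ & $\frac32\in X$
  & $\left(\frac14,\infty\right)$\\
$-Y+\Delta$ & $\left[-\frac{19}4,-\frac{13}4\right]$ & $-\frac32\in X$
  & $\left(-\frac{11}4,\frac14\right)$\\
$-Y+\Delta$ & $\left[-\frac{13}4,\infty\right)$ & $-5\in X$
  & $\left(-\infty,-\frac{15}4\right)$\\
\hline
\end{tabular}
\caption{Witnesses to $d_H(X,T(Y))\geq\frac54$.}
\label{tab:lb}
\end{table}

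For the remaining ratios, replace $Y$ by $\lambda Y$ with $0\leq\lambda\leq1$.
Both distances obey the triangle inequality and are bounded by $d_H$, so both
are continuous in $\lambda$. By \eqref{eqn:gh},
$d_{GH}(X,\lambda Y)\geq\frac12(\diam X-\diam Y)=\frac12$, so their ratio is
continuous as well. At $\lambda=0$, both distances equal $\frac12\diam X$. The
intermediate value theorem now gives every ratio in $\left[1,\frac54\right]$.
\end{proof}

\section{Conclusions and Future Work}
The $\frac54$ bound follows from comparing edges with the two on which $x-y$ is
extreme, together with one observation about the exposed points. Given a
correspondence, the proof produces the isometry explicitly: a reflection chosen
by comparing two ranges, an alignment of midpoints, and a translation by
$\pm\frac D8$. By Theorem~\ref{thm:lb}, a better approximation of $d_{GH}$ on
the line must use more than the value of $d_{H,iso}$. Our argument does not
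settle whether such an approximation is possible in polynomial time, a question
raised in \cite{mvw}.

\begin{thebibliography}{9}
\bibitem{gromov}
M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}.
Birkh\"auser, 2007.

\bibitem{bbi}
D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A Course in Metric Geometry}.
American Mathematical Society, 2001.

\bibitem{mvw}
S.~Majhi, J.~Vitter, and C.~Wenk, ``Approximating Gromov-Hausdorff distance in
Euclidean space,'' \emph{Computational Geometry}, vol.~116, 2024. Our
description of the proof follows arXiv:1912.13008.

\bibitem{memoli}
F.~M\'emoli, ``Gromov-Hausdorff distances in Euclidean spaces,'' in \emph{IEEE
Conference on Computer Vision and Pattern Recognition Workshops}, 2008.

\bibitem{atv}
P.~Alestalo, D.~A.~Trotsenko, and J.~V\"ais\"al\"a, ``Isometric approximation,''
\emph{Israel Journal of Mathematics}, vol.~125, pp.~61--82, 2001.

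\bibitem{majhi}
S.~Majhi, ``A constant-factor approximation of the Gromov-Hausdorff distance in
the plane,'' arXiv:2606.17051, 2026.

\bibitem{hp}
A.~Hall and C.~Papadimitriou, ``Approximating the distortion,'' in
\emph{APPROX-RANDOM 2005}, Lecture Notes in Computer Science, vol.~3624,
Springer, 2005.

\bibitem{rote}
G.~Rote, ``Computing the minimum Hausdorff distance between two point sets on a
line under translation,'' \emph{Information Processing Letters}, vol.~38,
pp.~123--127, 1991.
\end{thebibliography}

\end{document}
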